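# A Short Proof of the Capacity Theorem for the AWGN Multi-Way Relay Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Ong, Kellett, and Johnson determined the common-rate capacity of the equal-power additive white Gaussian noise multi-way relay channel with $L\ge3$ users, and bounded it to within a gap that vanishes at high signal-to-noise ratio for $L=2$. Their proof combines a nested-lattice coding theorem, a rotating transmission schedule, and a separate decode-forward theorem. A short, self-contained proof of the full result is given here. The codewords are integer points in a ball, up to scaling, and all codewords of one user share a linear checksum. One volume estimate handles the uplink and the downlink of both complete-decode-forward and functional-decode-forward. No shaping lattice, dither, or lattice existence theorem is needed.

## 1 Introduction

In the additive white Gaussian noise (AWGN) multi-way relay channel (MWRC), each of $L$ users must learn the messages of all the others through a relay. Suppose that every node has power $P$ and every receiver has unit noise variance. The main theorem of Ong, Kellett, and Johnson [1, Theorem 6] states that:

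- for $L\ge3$, the common-rate capacity is $\frac{1}{2(L-1)}\log(1+P)$, achieved by complete-decode-forward if $P\le1$ and by functional-decode-forward if $P>1$;
- for $L=2$, functional-decode-forward achieves $\{\frac12\log(\frac12+P)\}^+$, whose gap to the capacity vanishes as $P\to\infty$.

The difficult step is to show that the relay can decode a function of two codewords at the stated rate. In [1] and in the journal version [2], this step is quoted from the theory of nested lattice codes.

We prove the whole theorem, including that step, from first principles. The relay narrows the difference of two codewords down to a list, and then identifies it by a checksum known in advance. The code is analyzed by union bounds alone. The rotating schedule of [1] is replaced by one fixed set of signature vectors, and changing these vectors turns functional-decode-forward into complete-decode-forward.

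The only outside facts used are Chebyshev's inequality, the weak law of large numbers, Bertrand's postulate (for real $x\ge1$ there is a prime in $(x,2x]$), and, in the converse, Fano's inequality and the Gaussian maximum-entropy bound. Section 4 compares the argument with earlier proofs.

## 2 Preliminary

We illustrate the strategy with three users, who hold codewords $\boldsymbol V_1,\boldsymbol V_2,\boldsymbol V_3$ of power at most $P$. They transmit scaled copies of these in two blocks, so that the relay receives

$$
\boldsymbol Y'=\sqrt{\tfrac32}\,(\boldsymbol V_1-\boldsymbol V_2)+\boldsymbol N',\qquad
\boldsymbol Y''=\tfrac1{\sqrt2}(\boldsymbol V_1+\boldsymbol V_2-2\boldsymbol V_3)+\boldsymbol N''.
$$

Each user's squared gains add up to 2, so its average power is at most $P$. The combinations $\sqrt{2/3}\,\boldsymbol Y'$ and $\boldsymbol Y''/\sqrt2-\boldsymbol Y'/\sqrt6$ equal $\boldsymbol V_1-\boldsymbol V_2$ and $\boldsymbol V_2-\boldsymbol V_3$, each in noise of variance $2/3$. A user who learns both differences can find the two codewords it lacks.

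To remove the noise, we give all codewords of user $i$ the same linear checksum $c_i$ modulo a prime $p$. The relay then knows that $\boldsymbol V_1-\boldsymbol V_2$ has checksum $c_1-c_2$. If the noise leaves $N$ candidates for this difference, $p\gg N$ suffices to single out the right one. If codewords come from a set $B$, fixing the checksum leaves room for about $|B|/p$ of them. The rate is therefore set by $|B|/N$, which is essentially the ratio of the volumes of two balls. Section 5 makes this precise.

## 3 Channel Model

We use the model of [1]. Node 0 is the relay and nodes $1,\dots,L$ are the users, with $L\ge2$. Logarithms are to base two, and $x^+=\max\{x,0\}$.

**Definition 1.** *The AWGN MWRC has the uplink and downlinks*

$$
Y_0=\sum_{i=1}^L X_i+N_0,\qquad Y_i=X_0+N_i\quad(1\le i\le L),
$$

*where the noises are standard Gaussian and independent across nodes and time. The expected power, averaged over the code length, is at most $P>0$ for each user and at most $P_0>0$ for the relay.*

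**Definition 2.** *In a code of length $m$ and common rate $R$, the messages $W_1,\dots,W_L$ are independent and uniform on a set of size $M\ge2^{mR}$. A user's input is a function of its message. The relay's input at each time is a function of its earlier outputs. Each user estimates all other messages from its outputs and its own message, and $P_e$ is the probability that some estimate is wrong.*

**Definition 3.** *A common rate is achievable if it admits codes with arbitrarily small $P_e$. The common-rate capacity $C_{\rm CR}$ is the supremum of the achievable common rates.*

As in [2], a strategy is said to achieve a rate if it achieves every smaller rate. In *complete-decode-forward*, the relay decodes all the messages. In *functional-decode-forward*, it is only required to decode functions of pairs of messages.

## 4 Existing Results

### 4.1 Capacity Upper Bound

We need one term of the cut-set bound [3], and include its usual proof.

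**Proposition 1.** *The common-rate capacity satisfies*

$$
C_{\rm CR}\le R_{\rm UB}\triangleq\frac{\log(1+P_0)}{2(L-1)}.
$$

*Proof.* Take a code with $P_e\le\frac12$, and let $H_b$ be the binary entropy function. Fano's inequality at user 1 gives

$$
(1-P_e)(L-1)mR-H_b(P_e)\le I(W_2,\dots,W_L;\boldsymbol Y_1\mid W_1)\le h(\boldsymbol Y_1)-h(\boldsymbol N_1)\le\frac m2\log(1+P_0).
$$

The second step holds because $\boldsymbol N_1$ is independent of the messages and $\boldsymbol X_0$. Divide by $m$ and let $P_e\to0$. □

### 4.2 Complete-Decode-Forward

Gündüz, Yener, Goldsmith, and Poor [3] obtained the rate

$$
R_{\rm CDF}=\min\left\{\frac{\log(1+LP)}{2L},\ R_{\rm UB}\right\}. \tag{1}
$$

They use multiple-access coding and Tuncel's method for broadcasting to receivers with side information [4]. Our downlink also follows Tuncel's method.

### 4.3 Functional-Decode-Forward

The rate obtained in [1, Theorem 1] is

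$$
R_{\rm FDF}=\min\left\{\left\{\frac{\log\left(\frac12+\frac L2P\right)}{2(L-1)}\right\}^+,\ R_{\rm UB}\right\}. \tag{2}
$$

It rests on the two-user computation rate $\frac12\log(\frac12+\mathrm{SNR})$, for which several proofs are available.

- Wilson, Narayanan, Pfister, and Sprintson [5] and Nazer and Gastpar [6] use the dithered nested lattices of Erez and Zamir [7].
- Ordentlich and Erez [8] simplify the existence proof for such lattices. They show that the coarse lattice is good for quantization, that the fine lattice is good for coding, and that mixtures of dither and noise concentrate. For the point-to-point channel, Qi, Feng, and Huang [9] avoid quantization goodness but retain the nested pair.
- Lim, Feng, Pastore, Nazer, and Gastpar [10] use nested linear codes, a Markov lemma for such codes, and a quantization argument.
- A second proof in [5] is the closest to ours. It uses lattice translates inside a ball, together with Blichfeldt's principle, the Minkowski–Hlawka theorem, concentration on a thin shell, and minimum-angle decoding.

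Our ingredients have precedents. Recovering a sum from linear checksums is the idea of Körner and Marton [11], and averaging over linear constraints modulo a prime is a standard route to good lattices [12]. The scaling in Lemma 1 is that of [7], and its comparison of grid points with volumes is classical. Choosing a coset with probability equal to its mass appears in Muramatsu and Miyake [13]. Campello, Dadush, and Ling [14] use Gaussian analogues of (5) and (6) below for point-to-point coding with nonuniform signalling.

The simplification comes from how these ideas are combined. We sample codewords *with replacement* from such a coset. The transmitted words are then exactly uniform on a ball and independent of the checksum function, and the constraint on the rate becomes a one-line collision bound. With side information on the downlink, the relay can forward plain differences without reducing them modulo a second lattice. No result cited in this section is assumed below.

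## 5 A Checksum Coding Strategy

We derive (1) and (2) together. A parameter $k\in\{1,2\}$ counts the codewords in each quantity that the relay decodes. Thus $k=1$ gives complete-decode-forward and $k=2$ gives functional-decode-forward.

All the geometry is contained in the following lemma.

**Lemma 1.** *Fix $k\in\{1,2\}$, $Q>0$, $\sigma>0$, and $0<r<\frac12\log\left(\frac1k+\frac Q{\sigma^2}\right)$. There is a $\delta>0$ with the following property. For each $n$, let*

$$
B=\{\boldsymbol x\in\delta\mathbb Z^n:\|\boldsymbol x\|^2\le nQ\}.
$$

*Let $\boldsymbol V,\boldsymbol V'$ be uniform on $B$ and $\boldsymbol Z\sim\mathcal N(\boldsymbol 0,\sigma^2I_n)$, all independent. Put $\boldsymbol S=\boldsymbol V$ if $k=1$ and $\boldsymbol S=\boldsymbol V-\boldsymbol V'$ if $k=2$. Then there are lists $\Gamma(\boldsymbol y)\subset\delta\mathbb Z^n$, $\boldsymbol y\in\mathbb R^n$, of diameter $O(\sqrt n)$ uniformly in $\boldsymbol y$, such that*

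*(a) $|\Gamma(\boldsymbol y)|\le2^{-nr}|B|$ for every $\boldsymbol y$;*

*(b) $\Pr\{\boldsymbol S\notin\Gamma(\boldsymbol S+\boldsymbol Z)\}\to0$ as $n\to\infty$.*

*Proof.* Put

$$
\alpha=\frac{kQ}{kQ+\sigma^2},\qquad \tau^2=(1-\alpha)^2kQ+\alpha^2\sigma^2=\frac{kQ\sigma^2}{kQ+\sigma^2}.
$$

Since $Q/\tau^2=1/k+Q/\sigma^2>2^{2r}$, we can fix $\delta>0$ with $\sqrt Q-\delta\ge2^r(\tau+2\delta)$. Define

$$
\Gamma(\boldsymbol y)=\{\boldsymbol s\in\delta\mathbb Z^n:\|\boldsymbol s-\alpha\boldsymbol y\|\le\sqrt n(\tau+\delta)\}.
$$

(a) Tile $\mathbb R^n$ by cubes of side $\delta$ centered at the points of $\delta\mathbb Z^n$. Each cube has diameter $\delta\sqrt n$. The cubes centered in $B$ cover a ball of radius $\sqrt n(\sqrt Q-\delta)$, and those centered in $\Gamma(\boldsymbol y)$ fit inside a ball of radius $\sqrt n(\tau+2\delta)$. Comparing volumes,

$$
\frac{|\Gamma(\boldsymbol y)|}{|B|}\le\left(\frac{\tau+2\delta}{\sqrt Q-\delta}\right)^n\le2^{-nr}.
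$$

(b) The set $B$ is invariant under sign changes and permutations of coordinates. So the coordinates of $\boldsymbol V$ are centered and uncorrelated, with variance at most $Q$. Hence

$$
E\langle\boldsymbol V,\boldsymbol V'\rangle^2\le nQ^2,\qquad E\langle\boldsymbol V,\boldsymbol Z\rangle^2=E\langle\boldsymbol V',\boldsymbol Z\rangle^2\le nQ\sigma^2.
$$

By Chebyshev's inequality, these inner products divided by $n$ tend to zero in probability. Also $\|\boldsymbol V\|^2,\|\boldsymbol V'\|^2\le nQ$, and $\|\boldsymbol Z\|^2/n\to\sigma^2$ in probability. Expanding the square gives

$$
\tfrac1n\|\boldsymbol S-\alpha(\boldsymbol S+\boldsymbol Z)\|^2=\tfrac1n\|(1-\alpha)\boldsymbol S-\alpha\boldsymbol Z\|^2\le\tau^2+\xi_n,
$$

where $\xi_n\to0$ in probability. Since $\tau^2<(\tau+\delta)^2$, (b) follows. □

### 5.1 Uplink

A *frame* consists of $d=L+1-k$ blocks of length $n$, and has length $m=dn$. Fix $R>0$, $r$, and $r_0$ with

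$$
dR<r<\frac12\log\frac{1+LP}{k},\qquad (L-1)R<r_0<\frac12\log(1+P_0), \tag{3}
$$

and let $M=\lceil2^{mR}\rceil$. All limits are taken as $n\to\infty$.

Apply Lemma 1 with $Q=P$ and $\sigma^2=k/L$ to obtain $\delta$, $B$, and $\Gamma$. Put $N=2^{-nr}|B|$. For large $n$ some list is nonempty, so $N\ge1$, and we can choose a prime $p$ with

$$
nN<p\le2nN. \tag{4}
$$

**Codebooks.** Draw $\boldsymbol g$ uniformly from $\{0,\dots,p-1\}^n$. The *checksum* of $\boldsymbol x\in\delta\mathbb Z^n$ is

$$
\phi(\boldsymbol x)=\langle\boldsymbol g,\boldsymbol x/\delta\rangle \bmod p .
$$

It partitions $B$ into at most $p$ nonempty cells $B_c=\{\boldsymbol x\in B:\phi(\boldsymbol x)=c\}$. Given $\boldsymbol g$, do the following independently for each user $i$. Choose a checksum $c_i$, equal to $c$ with probability $|B_c|/|B|$. Then draw codewords $\boldsymbol v_i(1),\dots,\boldsymbol v_i(M)$ independently and uniformly from $B_{c_i}$. These choices are part of the code and are known to all nodes.

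For $\boldsymbol x\in B$ and distinct messages $w,w'$,

$$
\Pr\{\boldsymbol v_i(w)=\boldsymbol x\mid\boldsymbol g\}=\frac{|B_{\phi(\boldsymbol x)}|}{|B|}\cdot\frac1{|B_{\phi(\boldsymbol x)}|}=\frac1{|B|}, \tag{5}
$$

$$
\Pr\{\boldsymbol v_i(w)=\boldsymbol v_i(w')\mid\boldsymbol g\}=\sum_{c:\,B_c\ne\emptyset}\frac{|B_c|}{|B|}\cdot\frac1{|B_c|}\le\frac p{|B|}. \tag{6}
$$

By (5), the selected codewords $\boldsymbol V_i=\boldsymbol v_i(W_i)$ are independent, uniform on $B$, and jointly independent of $\boldsymbol g$.

Say that a *collision* occurs if $\boldsymbol v_i(w)=\boldsymbol V_i$ for some $i$ and some $w\ne W_i$. By (6), (4), and (3),

$$
\Pr\{\text{collision}\}\le\frac{LMp}{|B|}\le2LnM2^{-nr}\to0. \tag{7}
$$

**Transmission.** Choose signature vectors $u_1,\dots,u_L\in\mathbb R^d$ with

$$
\langle u_i,u_j\rangle=L\cdot\mathbb 1\{i=j\}-(k-1). \tag{8}
$$

For $k=1$, take $u_i=\sqrt L\,e_i$, where $e_1,\dots,e_L$ is the standard basis of $\mathbb R^L$. For $k=2$, take the regular simplex $u_i=\sqrt L\,e_i-(1,\dots,1)/\sqrt L$, written in an orthonormal basis of the hyperplane of vectors with coordinate sum zero.

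In block $j$, user $i$ sends $u_i[j]\,\boldsymbol V_i$. Since $\|u_i\|^2=d$, its energy in the frame is at most $mP$.

For $1\le l\le d$, define

$$
(\boldsymbol S_l,\ a_l)=
\begin{cases}
\big(\boldsymbol V_l,\ \ u_l/L\big), & k=1,\\[2pt]
\big(\boldsymbol V_l-\boldsymbol V_{l+1},\ \ (u_l-u_{l+1})/L\big), & k=2.
\end{cases}
$$

By (8), $\sum_i\langle a_l,u_i\rangle\boldsymbol V_i=\boldsymbol S_l$ and $\|a_l\|^2=k/L$. So by adding its $d$ received blocks with weights $a_l[1],\dots,a_l[d]$, the relay obtains

$$
\boldsymbol S_l+\boldsymbol Z_l,\qquad \boldsymbol Z_l\sim\mathcal N\!\left(\boldsymbol 0,\tfrac kL I_n\right),
$$

where $\boldsymbol Z_l$ is independent of the code and the messages.

**Decoding.** The relay knows $\phi(\boldsymbol S_l)$, which is $c_l$ if $k=1$ and $c_l-c_{l+1}\bmod p$ if $k=2$. Its estimate $\hat{\boldsymbol S}_l$ is the unique point of $\Gamma(\boldsymbol S_l+\boldsymbol Z_l)$ with this checksum, or $\boldsymbol 0$ if there is no unique such point.

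By Lemma 1(b), the list contains $\boldsymbol S_l$ with probability tending to one. Condition on any value of $(\boldsymbol S_l,\boldsymbol Z_l)$ for which it does. This fixes the list and leaves $\boldsymbol g$ uniform.

For any other point $\boldsymbol s$ of the list, $(\boldsymbol s-\boldsymbol S_l)/\delta$ is a nonzero integer vector with entries of size $O(\sqrt n)$. As $p>n$, this vector is nonzero modulo $p$ for large $n$. So $\phi(\boldsymbol s)=\phi(\boldsymbol S_l)$ has probability exactly $1/p$. By Lemma 1(a) and (4),

$$
\Pr\{\hat{\boldsymbol S}_l\ne\boldsymbol S_l\}\le o(1)+\frac Np\le o(1)+\frac1n\to0. \tag{9}
$$

### 5.2 Downlink

Let $W=(W_1,\dots,W_L)$. For any message tuple $w$, let $F(w)$ be the value that $(\boldsymbol S_1,\dots,\boldsymbol S_d)$ takes when $w$ is sent. The value $F(w)$ and any one of the codewords $\boldsymbol v_i(w_i)$ determine all $L$ codewords. Consequently, if there is no collision, then for every $i$,

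$$
w_i=W_i\ \text{ and }\ F(w)=F(W)\quad\Longrightarrow\quad w=W. \tag{10}
$$

For $k=1$ the condition $w_i=W_i$ is not needed, so the relay itself recovers all the messages.

Apply Lemma 1 again, now in dimension $m$ and with $(k,Q,\sigma,r)$ replaced by $(1,P_0,1,r_0)$. Call the resulting set and lists $B^*$ and $\Gamma^*$. For each of the countably many $f\in(\delta\mathbb Z^n)^d$, draw a codeword $\boldsymbol x_0(f)$ uniformly from $B^*$, independently of everything else.

In the next frame, the relay sends $\boldsymbol x_0(\hat{\boldsymbol S}_1,\dots,\hat{\boldsymbol S}_d)$, which has energy at most $mP_0$. User $i$ looks for the unique tuple $w$ such that

$$
w_i=W_i\quad\text{and}\quad\boldsymbol x_0(F(w))\in\Gamma^*(\boldsymbol Y_i). \tag{11}
$$

When the relay decodes correctly, $\boldsymbol Y_i$ equals $\tilde{\boldsymbol Y}_i\triangleq\boldsymbol x_0(F(W))+\boldsymbol N_i$. By (9), it is therefore enough to analyze (11) with $\tilde{\boldsymbol Y}_i$ in place of $\boldsymbol Y_i$. Condition on $W$ and the users' codebooks. There are three cases.

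- The true tuple satisfies (11) with probability tending to one, by Lemma 1(b).
- A wrong tuple with $w_i=W_i$ and $F(w)=F(W)$ exists only if there is a collision, by (10). By (7), the overall probability of this tends to zero.
- If $F(w)\ne F(W)$, then $\boldsymbol x_0(F(w))$ is uniform on $B^*$ and independent of $\tilde{\boldsymbol Y}_i$. By Lemma 1(a), it lies in the list with probability at most $2^{-mr_0}$. Summing over the tuples with $w_i=W_i$ gives at most $M^{L-1}2^{-mr_0}$, which tends to zero by (3).

Hence all users decode correctly with probability tending to one.

### 5.3 Achievability

The error probability above is an average over the random code, so some realization of the code does at least as well. Every realization meets the power constraints.

Run this code over $b+1$ frames. The users send fresh messages in frames $1,\dots,b$, and the relay forwards each frame's estimates in the following frame. This respects the causality of the relay and gives the rate $bR/(b+1)$. The error probability grows by a factor of at most $b$, so it still tends to zero for fixed $b$. Since $b$ is arbitrary, every rate below $R$ is achievable.

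Finally, $r$ and $r_0$ can be chosen as in (3) whenever

$$
0<R<\min\left\{\frac{1}{2(L+1-k)}\log\frac{1+LP}{k},\ R_{\rm UB}\right\}.
$$

The rate zero is trivially achievable. Taking $k=1$ and $k=2$, we have proved the following.

**Theorem 1.** *For all $L\ge2$ and $P,P_0>0$, complete-decode-forward achieves the common rate $R_{\rm CDF}$ in (1), and functional-decode-forward achieves the common rate $R_{\rm FDF}$ in (2).*

**Remark 1.** *The strategies and rates are those of [1], but the codes differ. In particular, the function of a message pair decoded here is the difference of two codewords, whereas in [1] it is their sum modulo a coarse lattice.*

## 6 The Common-Rate Capacity of the AWGN MWRC

From now on $P_0=P$, so that $R_{\rm UB}=\frac{\log(1+P)}{2(L-1)}$. It remains to compare (1) and (2) with this bound.

### 6.1 Functional-Decode-Forward

**Proposition 2.** *If $L\ge3$ and $P\ge\frac1{L-2}$, then $R_{\rm FDF}=R_{\rm UB}$. If $L=2$, then $R_{\rm FDF}=\{\frac12\log(\frac12+P)\}^+$ and*

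$$
R_{\rm UB}-R_{\rm FDF}<\epsilon(P)\triangleq\min\left\{\frac12,\ \frac1{2(2P+1)\ln2}\right\}.
$$

*Proof.* For $L\ge3$, the condition on $P$ is equivalent to $\frac12+\frac L2P\ge1+P$. For $L=2$, the first term of (2) is the smaller one, and

$$
R_{\rm UB}-R_{\rm FDF}\le\frac12\log\left(1+\frac1{2P+1}\right)<\epsilon(P),
$$

because $\log(1+x)<\min\{1,x/\ln2\}$ for $0<x<1$. □

### 6.2 Complete-Decode-Forward

**Proposition 3.** *If $L\ge3$ and $0<P\le1$, then $R_{\rm CDF}=R_{\rm UB}$.*

*Proof.* Here $1+LP\ge1+3P\ge(1+P)^2$ and $L\le2(L-1)$. So

$$
\frac{\log(1+LP)}{2L}\ge\frac{\log(1+P)}{L}\ge R_{\rm UB}. \qquad\square
$$

### 6.3 The Common-Rate Capacity

Since $\frac1{L-2}\le1$ for $L\ge3$, Theorem 1 and Propositions 1–3 together give the main theorem of [1].

**Theorem 2** ([1, Theorem 6]). *Let $P_0=P>0$.*

- *If $L\ge3$, then*
$$
C_{\rm CR}=\frac{\log(1+P)}{2(L-1)}.
$$
*Complete-decode-forward achieves this rate for $0<P\le1$. Functional-decode-forward achieves it for $P\ge\frac1{L-2}$, and in particular for $P>1$.*

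- *If $L=2$, then*
$$
\left\{\frac{\log(\frac12+P)}2\right\}^+\le C_{\rm CR}\le\frac{\log(1+P)}2<\left\{\frac{\log(\frac12+P)}2\right\}^++\epsilon(P),
$$
*where $\epsilon(P)\to0$ as $P\to\infty$. Functional-decode-forward achieves the lower bound, and hence achieves the capacity asymptotically.*
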